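\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\GH}{\mathrel{\mathscr{H}}}

\begin{document}
\title[Context-Free Loop Problems]{Context-Free Loop Problems for Semigroups \\ with Finitely Many Left and Right Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finitely generated semigroups with finitely many left
and right ideals have context-free \textit{loop problem}. We attach a group
to each zigzag of principal right ideals, and show that the loop problem is
context-free exactly when the groups attached to the \textit{taut} zigzags
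are virtually free. This extends the Muller--Schupp theorem and the theorems
of Kambites on completely simple and completely zero-simple semigroups. It is
not enough for the maximal subgroups to be virtually free: a Clifford monoid
made from four free groups can have context-free word problem and undecidable
loop problem. The criterion fails if either finiteness hypothesis is removed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The theorem of Muller and Schupp \cite{Muller83}, completed by Dunwoody
\cite{Dunwoody85}, identifies the finitely generated groups with context-free
word problem as the virtually free groups. Kambites \cite{KambitesLoop} carried
the question over to semigroups by introducing the \textit{loop problem}, the
language of labels of closed walks at the identity in the Cayley graph, where
edges may be crossed in either direction. He proved that a finitely generated
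completely simple semigroup has context-free loop problem if and only if its
maximal subgroups are virtually free \cite[Theorem~6.3]{KambitesLoop}, and asked
for a description of all semigroups with context-free loop problem
\cite[Question~6.2]{KambitesLoop}. He later obtained the same criterion for
completely zero-simple semigroups \cite{KambitesRees}. As far as we know, this
is the most general result of its kind.

More is known about the word problem in the sense of Duncan and Gilman
\cite{Duncan04}, which records only those walks which go forwards and then
backwards. It is context-free for finitely generated completely simple semigroups
\cite{Hoffmann12} and Clifford semigroups \cite{BCP19} with virtually free maximal
subgroups, and more generally for any union of finitely many finitely generated
virtually free groups \cite{Brough20}. For finitely presented special monoids it is
governed by the group of units \cite{NybergBrodda}. There is also a geometric
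theory of graphs whose closed walks form a context-free language
\cite{Ceccherini12,Rodaro23}. That theory requires determinism in both directions,
so it covers the Cayley graph of a monoid only in the right cancellative case.

In this article we answer Kambites' question for all finitely generated
semigroups with finitely many left and right ideals. These include the finitely
generated completely simple, completely zero-simple and Clifford semigroups, and
all finitely generated regular semigroups with finitely many idempotents, but
they need not be regular. A walk in the Cayley graph traces out a zigzag, or
\textit{fence}, in the ordered set of principal right ideals. We attach a group
to each fence, and call a fence \textit{taut} if left multiplication cannot push
it downwards while its ends stay fixed. Our main result (Theorem~\ref{thm_main})
is that the loop problem is context-free if and only if the group of every taut
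fence is virtually free.

Fences with one term give the Sch\"utzenberger groups, and we show that these
alone decide whether the word problem is context-free. Longer fences give
something new: every finitely presented group is the group of a taut fence in a
Clifford monoid with four idempotents and free maximal subgroups. We do not
classify arbitrary semigroups with context-free loop problem. We show instead
that both of our finiteness hypotheses are needed, and that an unrestricted
classification would contain a classification of the context-free languages.

The paper is arranged as follows. Section~\ref{sec_prelim} collects tools from
language theory and group theory. Section~\ref{sec_fences} introduces fences and
states the main theorem, and Section~\ref{sec_chains} studies chains of relations
between virtually free groups. The two implications of the theorem are proved in
Sections~\ref{sec_nec} and~\ref{sec_suff}. Section~\ref{sec_cons} draws some
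consequences, and Section~\ref{sec_examples} contains the examples.

\section{Preliminaries}\label{sec_prelim}

We use the basic theory of semigroups \cite{Howie95} and of context-free
languages and rational transductions \cite{Berstel79}. Morphisms are written on
the right and relations are composed from left to right, but maps given by left
multiplication in a monoid act on the left. All alphabets are finite.

Let $M$ be a monoid generated by $X$, let $\ol{X}$ be a disjoint copy of $X$, and
put $\hat{X} = X \cup \ol{X}$. The bar extends to an involution on $\hat{X}^*$
which reverses words. The \textit{loop automaton} has vertex set $M$ and, for each
$p \in M$ and $x \in X$, an edge from $p$ to $px$ labelled $x$ and an edge from $px$
to $p$ labelled $\ol{x}$. The \textit{loop problem} $L$ is the set of labels of
paths from $1$ to $1$. The loop problem of a semigroup $S$ is that of the monoid
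$S^1$ obtained by adjoining a new identity. Whether it is context-free does not
depend on the generators, nor on whether a monoid is regarded as a semigroup
\cite[Corollary~4.8]{KambitesLoop}. For $u,v \in X^*$ we have $u\ol{v} \in L$ exactly
when $u$ and $v$ represent the same element. We call $L \cap X^*\ol{X}^*$ the
\textit{word problem}; it is rationally equivalent to that of \cite{Duncan04}.

We need the following facts about a finitely generated group $G$.
\begin{itemize}
\item[(V1)] The words representing the identity (equivalently, any fixed element)
form a context-free language if and only if $G$ is virtually free
\cite{Muller83,Dunwoody85}.
\item[(V2)] If $G$ is virtually free, it acts on a locally finite tree with finite
vertex stabilisers \cite{KPS73}.
\item[(V3)] If $G$ is virtually free, the intersection of two finitely generated
subgroups is finitely generated \cite{Howson54}.
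\item[(V4)] If $G$ is virtually free, every finitely generated subgroup is
\textit{separable}, that is, an intersection of subgroups of finite index
\cite{Hall49}.
\end{itemize}
The last two were proved for free groups, and pass routinely to finite extensions.
Virtual freeness is inherited by subgroups and by quotients with finite kernel. It
also lifts through a finite kernel, since an extension with free quotient splits.
The next lemma is known; see \cite{Levine23}, and compare \cite{Herbst91}.

\begin{lemma}\label{lem_finite}
Let $G$ be a finitely generated group and $T$ a finite subset containing $1$. If
the words representing elements of $T$ form a context-free language then $G$ is
virtually free.
\end{lemma}
\begin{proof}
Take a grammar for this language with no useless variables. Each variable $V$
occurs in a sentential form $uVv$ with $u$ and $v$ terminal, so the words derived
from $V$ represent elements of the finite set $u^{-1}Tv^{-1}$. Index each variable by
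the element it is to produce, and retain the productions consistent with the
indices. The start variable with index $1$ generates the words representing $1$,
so (V1) applies.
\end{proof}

A \textit{reducer} from $Y$ to $Z$ is a finite directed graph with a start vertex
and some terminal vertices, whose edges are labelled by pairs $(K,z)$ with
$K \subseteq Y^*$ context-free and $z \in Z^*$. It accepts $(w,z_1 \dots z_k)$ if some
path from the start vertex to a terminal vertex has labels $(K_1,z_1), \dots, (K_k,z_k)$
with $w \in K_1 \dots K_k$. We call the accepted relation a \textit{reduction}, and
$z_1 \dots z_k$ an \textit{output} for $w$.

\begin{lemma}\label{lem_red}
Rational transductions are reductions. Reductions are closed under union,
concatenation, Kleene closure and composition. The inverse image of a context-free
language under a reduction is context-free.
\end{lemma}
\begin{proof}
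The first claim is clear, and the usual constructions for finite automata give
closure under union, concatenation and Kleene closure. If we treat the languages on
the edges as letters, a reducer becomes a finite transducer. An inverse image is
therefore obtained by a rational transduction followed by a context-free
substitution, and both preserve context-freeness.

To compose two reducers, subdivide edges so that each edge of the first outputs
at most one letter, and add a loop labelled $(\{\epsilon\},\epsilon)$ at each vertex of
the second. Let $\Theta_{pp'}$ be the reduction defined by the first with start
vertex $p$ and terminal vertex $p'$. For all $p,p'$, and each edge from $q$ to $q'$
labelled $(K,z)$ in the second, draw an edge from $(p,q)$ to $(p',q')$ labelled
$(K\Theta_{pp'}^{-1},z)$. Start at the pair of start vertices, and end at pairs of
terminal vertices. This reducer accepts the composite.
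\end{proof}

In particular, the inputs and outputs of a reduction may be restricted to regular sets.

\begin{lemma}\label{lem_rewrite}
Let $G$ be a finitely generated virtually free group, let $\phi : Y^* \to G$ and
$\psi : Z^* \to G$ be morphisms, and let $K \subseteq Z^*$ be regular. There is a
reduction $\Phi \subseteq Y^* \times K$ such that $w\phi = z\psi$ for all $(w,z) \in \Phi$,
and every $w$ with $w\phi \in K\psi$ has an output.
\end{lemma}
\begin{proof}
Let $o$ be a vertex of the tree given by (V2), and suppose each letter of $Y \cup Z$
moves $o$ a distance at most $c$. The set $\Delta$ of elements moving $o$ a distance at
most $2c+1$ is finite. Fix a finite automaton for $K$, and define a reducer with vertices
$(q,d)$, where $q$ is a state and $d \in \Delta$. Given $(q,d)$, $(q',d')$ and $g \in \Delta$,
suppose some word $z$ with $z\psi = d^{-1}gd'$ labels a path from $q$ to $q'$. Choose one
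such word, and draw an edge from $(q,d)$ to $(q',d')$ labelled $(g\phi^{-1},z)$; the
language $g\phi^{-1}$ is context-free by (V1). The start and terminal vertices are the
pairs $(q,1)$ with $q$ initial and terminal respectively. After reading $w$ and writing
$z$ the second coordinate is $(w\phi)^{-1}(z\psi)$, so accepted pairs have the stated form.

Now suppose $w\phi = z\psi$ with $z \in K$, and let $v_0, \dots, v_l$ be the geodesic from
$o$ to $(w\phi)o$. Joining up the images of $o$ under the prefixes of $w$ gives a walk
which first visits $v_0, \dots, v_l$ in that order. Hence $w = w_0 \dots w_l$, where
$w_0 \dots w_{i-1}$ moves $o$ to within $c$ of $v_i$ for $0 \le i \le l$. Factorise
$z = z_0 \dots z_l$ in the same way. All the elements $w_i\phi$ and
$((w_0 \dots w_i)\phi)^{-1}((z_0 \dots z_i)\psi)$ lie in $\Delta$, so these factorisations
give an accepting path with input $w$.
\end{proof}

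Finally, we regard a subgroup $\rho$ of a product of groups $G \times G'$ as a relation
from $G$ to $G'$. Composites of such relations are again subgroups. Write $A(\rho)$ and
$B(\rho)$ for the projections of $\rho$ to $G$ and $G'$, and put
$$N(\rho) = \{ a \mid (a,1) \in \rho \}, \qquad Q(\rho) = A(\rho)/N(\rho).$$
By Goursat's lemma, $\rho = \alpha\beta^{-1}$ for surjective morphisms
$\alpha : A(\rho) \to Q(\rho)$ and $\beta : B(\rho) \to Q(\rho)$. If $\kappa$ has finite index
in $\rho$, the natural map $Q(\kappa) \to Q(\rho)$ has finite kernel. Thus $Q(\kappa)$ is
virtually free whenever $Q(\rho)$ is.

\section{Fences}\label{sec_fences}

In this section we define the groups which control the loop problem. Until the end of
Section~\ref{sec_cons}, $M$ is a monoid with finitely many left ideals and finitely many
right ideals, $X$ is a finite generating set, and $L$ is the loop problem. The letters
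$I$ and $J$ denote principal right ideals.

For $t \in M$ the sequences $t^kM$ and $Mt^k$ are eventually constant, so for large $k$ we
have $t^k \GH t^{2k}$ and $t^k$ lies in a subgroup. It follows that $M$ is
\textit{stable}: $MspM = MpM$ implies $Msp = Mp$, and dually. Indeed, if $p = aspb$ then
$p = (as)^kpb^k$ for all $k$. Taking $(as)^k$ in a subgroup, with identity $f \in Ms$, gives
$p = fp \in Msp$.

The \textit{weight} $\|I\|$ is the number of two-sided ideals contained in $MI$. We say
that $s \in M$ is \textit{invertible on $I$} if there is $t \in M$ with $tsx = x$ for all
$x \in I$. Always $\|sI\| \le \|I\|$, and by stability equality holds exactly when $s$ is
invertible on $I$.

In particular, the elements $s$ with $sI = I$ induce a group $G_I$ of permutations of $I$,
the \textit{Sch\"utzenberger group}. If $I = eM$ with $e$ idempotent, it is isomorphic to
the maximal subgroup at $e$. Let $R_I = \{p \mid pM = I\}$. A left multiplication on $I$ is
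determined by its effect on any one point of $R_I$, so $G_I$ acts freely on $R_I$. Its
orbits there are the $\mathscr{H}$-classes. It therefore acts freely, with finite quotient,
on the connected subgraph of the Cayley graph spanned by $R_I$, and so is finitely
generated. If $J \subseteq I$, the stabiliser of $J$ has finite index in $G_I$, and maps to
$G_J$ by a \textit{restriction morphism}.

A \textit{fence} of length $n \ge 0$ is a sequence $F = (I_0, \dots, I_n)$ in which any two
consecutive terms are comparable under inclusion, possibly equal. Its weight is
$\|F\| = \sum_i \|I_i\|$, and its \textit{subfences} are the sequences $(I_i, \dots, I_j)$.
A path in the loop automaton with vertices $p_0, \dots, p_n$ has fence
$(p_0M, \dots, p_nM)$. Define
$$P(F) = \{ (g_0, \dots, g_n) \in G_{I_0} \times \dots \times G_{I_n} \mid
g_{i-1}, g_i \text{ agree on } I_{i-1} \cap I_i \text{ for all } i \},$$
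and let $P_i$ be the kernel of the projection of $P(F)$ to $G_{I_i}$. The \textit{group of
the fence} is
$$Q(F) = P(F)/P_0P_n.$$
Equivalently $Q(F) = Q(\rho_F)$, where $\rho_F$ is the image of $P(F)$ in
$G_{I_0} \times G_{I_n}$. We write $A(F)$ and $N(F)$ for $A(\rho_F)$ and $N(\rho_F)$. The fence
$(I)$ has group $G_I$. For $n \ge 1$ we have
$\rho_F = \rho_{(I_0,I_1)} \cdots \rho_{(I_{n-1},I_n)}$. Each factor here is the graph of a
restriction morphism or the inverse of such a graph, and so is finitely generated.

A \textit{deformation} of $F$ is a sequence $s = (s_0, \dots, s_n)$ in $M$ such that
$s_{i-1}x = s_ix$ for all $i$ and all $x \in I_{i-1} \cap I_i$. Its \textit{image} is the fence
$sF = (s_0I_0, \dots, s_nI_n)$. If $t$ is a deformation of $sF$, the termwise product $ts$ is
a deformation of $F$. We call $s$ \textit{anchored} if $s_0$ fixes $I_0$ pointwise and $s_n$
fixes $I_n$ pointwise. The fence $F$ is \textit{taut} if, in every anchored deformation, each
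$s_i$ is invertible on $I_i$. In other words, no anchored deformation lowers its weight.
Moving the vertices of a path by left multiplication is an idea taken from
\cite[Lemma~4.4 and Theorem~5.4]{KambitesLoop}.

\begin{lemma}\label{lem_fence}
Let $F = (I_0, \dots, I_n)$ be a fence.
\begin{itemize}
\item[(i)] If $F$ is taut then so are its subfences.
\item[(ii)] Some anchored deformation of $F$ has taut image.
\item[(iii)] Every word in $L$ labels a loop at $1$ whose fence is taut.
\item[(iv)] $P_i \subseteq P_0P_n$ for every $i$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), extend an anchored deformation of a subfence by $1$ on both sides. For (ii), choose
an anchored deformation whose image has least weight. For (iii), let $p_0, \dots, p_n$ be the
vertices of a path and $s$ a deformation of its fence. If $p_{i-1}x = p_i$ then
$s_{i-1}p_{i-1}x = s_{i-1}p_i = s_ip_i$, and similarly for inverse edges. So the vertices $s_ip_i$
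form a path with the same label, and we apply (ii). For (iv), an element of $P(F)$ with $g_i = 1$
is the product of $(1, \dots, 1, g_{i+1}, \dots, g_n) \in P_0$ and
$(g_0, \dots, g_{i-1}, 1, \dots, 1) \in P_n$.
\end{proof}

We can now state the main result. Its proof occupies the next three sections.

\begin{theorem}\label{thm_main}
Let $M$ be a finitely generated monoid with finitely many left ideals and finitely many right
ideals. Then $M$ has context-free loop problem if and only if $Q(F)$ is virtually free for every
taut fence $F$ of $M$. The same holds for a semigroup $S$, with fences taken in $S^1$.
\end{theorem}

\section{Chains of Virtually Free Groups}\label{sec_chains}

This section is purely group-theoretic. A \textit{chain} of length $n \ge 1$ consists of finitely
generated virtually free groups $G_0, \dots, G_n$ and subgroups $\rho_i \le G_{i-1} \times G_i$ such
that $A_i = A(\rho_i)$ and $B_i = B(\rho_i)$ are finitely generated. It is \textit{tame} if
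$Q(\rho_i \cdots \rho_j)$ is virtually free whenever $1 \le i \le j \le n$. It is \textit{almost tame}
if this holds except possibly for $(i,j) = (1,n)$. Chains of cosets in products of groups also arise
in the word problem for free idempotent generated semigroups \cite{Dolinka20}.

For an element $g$ of a group, or a word representing it, let $[g]$ be the relation $\{(x,xg)\}$ on
that group. For any subgroup $\rho$ of a product we have
\begin{equation}\label{eq_slide}
[a]\,\rho = \rho\,[b] \quad \text{whenever } (a,b) \in \rho.
\end{equation}
Fix finite monoid generating sets for the $G_i$. A \textit{chain word} is a word
$\omega = w_0\rho_1w_1 \dots \rho_nw_n$, where $w_i$ is a word over the generators of $G_i$ and each
$\rho_i$ is treated as a letter. Its \textit{value} is the relation
$[\omega] = [w_0]\rho_1[w_1] \cdots \rho_n[w_n]$ from $G_0$ to $G_n$. A reduction \textit{preserves values}
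if every output has the same value as its input, as a relation between the same two groups.

\begin{proposition}\label{prop_chain}
Let $(\rho_1, \dots, \rho_n)$ be a chain, and put $\rho = \rho_1 \cdots \rho_n$.
\begin{itemize}
\item[(i)] If the chain is almost tame then $Q(\rho)$ is finitely generated.
\item[(ii)] If it is tame then $N(\rho)$ is separable in $G_0$.
\item[(iii)] If it is tame then there is a value-preserving reduction from its chain words to words
$u\rho v$, where $u$ and $v$ are words over the generators of $G_0$ and $G_n$ and $\rho$ is a single
letter. Every chain word with non-empty value has an output.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $n$. For (ii) it suffices to show that $N(\rho)$ is separable in $A_1$, because
subgroups of finite index in $A_1$ are finitely generated, and so separable in $G_0$ by (V4).

If $n = 1$ then $Q(\rho)$ is a quotient of $A_1$, which gives (i). If $Q(\rho)$ is virtually free then it
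is residually finite, which gives (ii). Part (iii) is trivial.

Let $n \ge 2$ and suppose the chain is almost tame. The groups $Q_i = Q(\rho_i)$ are finitely generated
and virtually free. Write $\rho_i = \alpha_i\beta_i^{-1}$ with $\alpha_i : A_i \to Q_i$ and
$\beta_i : B_i \to Q_i$ surjective, and for $1 \le i < n$ put
$$\rho_i' = \beta_i^{-1}\alpha_{i+1} = \{ (g\beta_i, g\alpha_{i+1}) \mid g \in B_i \cap A_{i+1} \} \le Q_i \times Q_{i+1}.$$
This is finitely generated by (V3), so $(\rho_1', \dots, \rho_{n-1}')$ is a chain on the groups
$Q_1, \dots, Q_n$. We have
$$\rho_i \cdots \rho_{j+1} = \alpha_i \, \rho_i' \cdots \rho_j' \, \beta_{j+1}^{-1}.$$
Since $\alpha_i$ and $\beta_{j+1}$ are surjective, the subgroups $A(\rho_i \cdots \rho_{j+1})$ and
$N(\rho_i \cdots \rho_{j+1})$ are the inverse images under $\alpha_i$ of $A(\rho_i' \cdots \rho_j')$ and
$N(\rho_i' \cdots \rho_j')$. Hence $Q(\rho_i \cdots \rho_{j+1}) \cong Q(\rho_i' \cdots \rho_j')$. So the new chain
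is almost tame, and is tame if the old one is. Put $\rho' = \rho_1' \cdots \rho_{n-1}'$. Parts (i) and (ii)
now follow by induction, since $Q(\rho) \cong Q(\rho')$ and $N(\rho) = N(\rho')\alpha_1^{-1}$.

For (iii), choose disjoint finite monoid generating sets for the $A_i$ and $B_i$, and generate $Q_i$ by
those of $A_i$ and $B_i$ together. If $\omega = w_0\rho_1 \dots \rho_nw_n$ has non-empty value, then $w_i$
represents an element of $B_iA_{i+1}$ for $0 < i < n$. By Lemma~\ref{lem_rewrite}, a reduction replaces
each such $w_i$ by a word $b_ia_{i+1}$ representing the same element, where $b_i$ is over the generators
of $B_i$ and $a_{i+1}$ is over those of $A_{i+1}$. By \eqref{eq_slide},
$$\beta_i^{-1}[b_i][a_{i+1}]\alpha_{i+1} = [b_i\beta_i] \, \rho_i' \, [a_{i+1}\alpha_{i+1}].$$
Therefore $[\omega] = [w_0]\,\alpha_1\,[\omega']\,\beta_n^{-1}[w_n]$, where
$$\omega' = b_1 \, \rho_1' \, a_2b_2 \, \rho_2' \dots a_{n-1}b_{n-1} \, \rho_{n-1}' \, a_n$$
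is a chain word for the new chain. A finite transducer produces the word $w_0\omega'w_n$ by moving the
separating letters. The value of $\omega'$ is non-empty if that of $\omega$ is, so by induction we may reduce
$\omega'$ to a word $u'\rho'v'$. Replace each letter of $u'$ by a fixed word over the generators of $G_0$
representing a preimage under $\alpha_1$, obtaining $u$. Obtain $v$ from $v'$ in the same way using $\beta_n$.
Then \eqref{eq_slide} gives $[\omega] = [w_0u]\rho[vw_n]$, and we output $w_0u\rho vw_n$. Each step preserves
values whenever it has an output, and the composite is a reduction by Lemma~\ref{lem_red}.
\end{proof}

\section{From Loop Problems to Groups}\label{sec_nec}

We now prove one half of Theorem~\ref{thm_main}. The difficulty is that many paths may share a label, so
that the paths following a given fence could be hidden among the others. Tautness and separability
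allow us to isolate them.

\begin{proposition}\label{prop_nec}
If $L$ is context-free then $Q(F)$ is finitely generated and virtually free for every taut fence $F$.
\end{proposition}
\begin{proof}
We use induction on the weight of $F = (I_0, \dots, I_n)$. Put $G = G_{I_0}$ and $N = N(F)$, and choose
$p_i \in R_{I_i}$ for each $i$. If $n = 0$ then $Q(F) = G$ is finitely generated. If $n \ge 1$, the proper
subfences of $F$ are taut and have smaller weight. Hence the relations $\rho_{(I_{i-1},I_i)}$ form an almost
tame chain, and $Q(F)$ is finitely generated by Proposition~\ref{prop_chain}(i). In the same way, a taut
fence $F'$ of positive length with $\|F'\| < \|F\|$ gives a tame chain, so $N(F')$ is separable by
Proposition~\ref{prop_chain}(ii).

A \textit{witness} for $g \in G$ is a deformation $s$ of $F$ such that $s_0$ induces $g$ on $I_0$ and $s_n$
fixes $I_n$ pointwise. Let $W$ be the set of elements which have a witness. Clearly $1 \in W$. Each element
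of $P(F)$ is induced by a deformation of $F$ with image $F$, so composing deformations gives $WN = W$.

We first claim that, for any finitely generated subgroup $V$ of $G$, the words over a finite monoid
generating set $Y$ of $V$ which represent elements of $W$ form a context-free language. Let $u_i \in X^*$
represent $p_i$. For $1 \le i \le n$, let $y_i$ be a word in $X^* \cup \ol{X}^*$ labelling a path from $p_{i-1}$
to $p_i$. Put
$$w = \ol{u_0}u_0 \; y_1 \; \ol{u_1}u_1 \; y_2 \dots y_n \; \ol{u_n}u_n.$$
The word $\ol{u_i}u_i$ labels a path from $q$ to $q'$ exactly when $q = q' \in Mp_i$. The word $y_i$ labels a
path from $s_{i-1}p_{i-1}$ to $s_ip_i$ exactly when $s_{i-1}$ and $s_i$ agree on $I_{i-1} \cap I_i$. Thus $g \in W$
if and only if $w$ labels a path from $gp_0$ to $p_n$. Choose a morphism $\phi : Y^* \to X^*$ with
$p_0(y\phi) = yp_0$ for $y \in Y$. Since left and right multiplication commute, $p_0(v\phi) = vp_0$ for all
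$v \in Y^*$. So $v$ represents an element of $W$ if and only if $u_0(v\phi)w\ol{u_n} \in L$, which proves the claim.

Next we describe $W$. Call witnesses $s$ and $s'$ \textit{similar} if $s_ip_i \GH s_i'p_i$ for all $i$. There are
finitely many similarity classes. Suppose that $s$ and $s'$ are similar witnesses for $g$ and $g'$. They have
the same image $F'$, and there are unique elements $g_i \in G_{s_iI_i}$ with $g_is_ip_i = s_i'p_i$. If
$p_i = p_{i-1}x$ then
$$g_{i-1}s_ip_i = g_{i-1}s_{i-1}p_{i-1}x = s_{i-1}'p_{i-1}x = s_i'p_i = g_is_ip_i,$$
and symmetrically if $p_{i-1} = p_ix$. Hence $(g_i) \in P(F')$. Since $g_n = 1$, we get $g' \in N(F')g$.
Conversely, composing $s$ with an element of $P(F')$ whose last coordinate is trivial gives a witness similar
to $s$. So the elements witnessed by the class of $s$ form exactly the coset $N(F')g$.

If $\|F'\| = \|F\|$ then each $s_i$ is a bijection from $I_i$ to $s_iI_i$ whose inverse is a left multiplication,
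and these bijections agree on consecutive overlaps. Conjugation by them carries $P(F)$ onto $P(F')$. So
$N(F') = gNg^{-1}$, and the coset is $gN$. If instead $\|F'\| < \|F\|$, then $n \ge 1$, and by
Lemma~\ref{lem_fence}(ii) the element $g$ also has a witness whose image is taut and of weight less than $\|F\|$.
It follows that $W = W_1 \cup W_2$, where $W_1$ is a finite union of cosets $gN$, and $W_2$ is the set of elements
with a witness which lowers the weight. Moreover $W_2$ is a finite union of cosets $N(F')g$ with $N(F')$ separable.

Since $F$ is taut, $1 \notin W_2$. For each of the cosets $N(F')g$ making up $W_2$, we may therefore choose a subgroup
of finite index which contains $N(F')$ but not $g$. The intersection $U$ of these subgroups has finite index in $G$
and is disjoint from $W_2$. The image $\ol{V}$ of $A(F) \cap U$ in $Q(F)$ has finite index, and so is finitely
generated. Hence it is the image of a finitely generated subgroup $V$ of $A(F) \cap U$. Now $W \cap V \subseteq W_1$,
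so the image $T$ of $W \cap V$ in $\ol{V}$ is finite, and it contains $1$. Because $WN = W$, an element of $V$ maps
into $T$ exactly when it lies in $W$. By the claim and Lemma~\ref{lem_finite}, $\ol{V}$ is virtually free, and hence
so is $Q(F)$.
\end{proof}

\section{From Groups to Loop Problems}\label{sec_suff}

Proposition~\ref{prop_chain} deals with one fence at a time, but taut fences can be arbitrarily long. We overcome
this by showing that a taut fence which returns to its starting point acts, on a subgroup of finite index, as a
congruence.

List the principal right ideals as $J_1, \dots, J_m$, with $J_m = M$. Given subgroups $U_I$ of finite index in the
groups $G_I$, let $\kappa_F$ be the image of $P(F) \cap \prod_i U_{I_i}$ in $U_{I_0} \times U_{I_n}$. It has finite index
in $\rho_F$. If $F$ is cut at some of its terms into subfences $F_1, \dots, F_l$ then
$\kappa_F = \kappa_{F_1} \cdots \kappa_{F_l}$.

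A subgroup $\nu \le U \times U$ containing the diagonal is a \textit{congruence} on the group $U$: it relates elements
in the same coset of the normal subgroup $N(\nu)$. Congruences are idempotent, and commute with each other and with
every $[g]$. So a finite set of congruences has only finitely many products, and these are again congruences.

\begin{lemma}\label{lem_closed}
The subgroups $U_I$ can be chosen so that, for each $k$, the relation $\kappa_F$ is a congruence on $U_{J_k}$ whenever
$F$ is a taut fence from $J_k$ to $J_k$ with all its terms among $J_1, \dots, J_k$.
\end{lemma}
\begin{proof}
Suppose $U_{J_1}, \dots, U_{J_{k-1}}$ have been chosen. Put $I = J_k$ and $T = \{s \in M \mid sI = I\}$. Choose $t \in T$
with $MtM$ minimal, and let $e$ be the identity of a subgroup containing a power $t^r$. Then $e$ fixes $t^rI = I$
pointwise. For $s \in T$ we have $ese \in T$, so $MeseM = MeM$ by minimality, and $ese \GH e$ by stability. Also $ese$ and
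$s$ agree on $I$. Thus $H = \{h \in T \mid h \GH e\}$ is a group which maps onto $G_I$.

The group $H$ permutes the principal right ideals contained in $eM$. Let $H_0$ be the kernel of this action, which has
finite index. Call $J$ \textit{preserved} if $e$ is invertible on $J$. For such $J$ and $h \in H_0$ we have $hJ = heJ = eJ$.
We may therefore define $h_J \in G_J$ by requiring that
$$e(h_Jx) = hx \quad \text{for all } x \in J.$$
Indeed, if $t'e$ fixes $J$ pointwise then $h_J$ is induced by $t'h$. Since $e$ is injective on $J$, this equation shows
that $h \mapsto h_J$ is a morphism, and that $h_J$ and $h_{J'}$ agree on $J'$ whenever $J' \subseteq J$. Also $h_I$ is the
permutation of $I$ induced by $h$.

Let $H_1$ consist of those $h \in H_0$ with $h_{J_j} \in U_{J_j}$ for every preserved $J_j$ with $j < k$. It has finite index
in $H$, so $U_I = \{h_I \mid h \in H_1\}$ has finite index in $G_I$. Now let $F = (I_0, \dots, I_n)$ be as in the statement.
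The sequence $(e, \dots, e)$ is an anchored deformation of $F$, so every $I_i$ is preserved. For $h \in H_1$ we then have
$(h_{I_0}, \dots, h_{I_n}) \in P(F) \cap \prod_i U_{I_i}$. Hence $\kappa_F$ contains the diagonal.
\end{proof}

We fix such subgroups, regarded as pairwise disjoint, and a finite monoid generating set for each. The next statement
is slightly more general than Theorem~\ref{thm_main} requires.

\begin{proposition}\label{prop_suff}
Let $\FF$ be a set of taut fences which contains all fences of length $0$ and is closed under taking subfences. Suppose
$Q(F)$ is virtually free for all $F \in \FF$. Then some context-free subset of $L$ contains the label of every loop at $1$
whose fence lies in $\FF$.
\end{proposition}
\begin{proof}
The groups $U_I$ are finitely generated and virtually free, and $Q(\kappa_F)$ is virtually free for each $F \in \FF$.

A \textit{cell of $I$} is an orbit of $U_I$ on $R_I$. The cells form a finite partition of $M$. Choose a base point $o_c$ in
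each cell $c$, with $1$ among the base points. Let $E$ be the finite alphabet of triples $(c,y,c')$ such that some edge
labelled $y \in \hat{X}$ runs from $c$ to $c'$. If $c$ and $c'$ are cells of $I$ and $J$, the \textit{value} of this letter is
the set of pairs $(g,g') \in U_I \times U_J$ such that there is an edge labelled $y$ from $go_c$ to $g'o_{c'}$.

Let $(a,b)$ be one such pair, and suppose $y \in X$. Then $go_cy = (ga^{-1})bo_{c'}$ and $g'o_{c'} = (g'b^{-1})bo_{c'}$. So $(g,g')$
lies in the value exactly when $ga^{-1}$ and $g'b^{-1}$ agree on $J$. The case $y \in \ol{X}$ is symmetric. In both cases the
value is
\begin{equation}\label{eq_edge}
[a^{-1}] \, \kappa_{(I,J)} \, [b].
\end{equation}

A \textit{route} is a non-empty word $\omega = (c_0,y_1,c_1)(c_1,y_2,c_2) \dots (c_{n-1},y_n,c_n)$ over $E$. It has label
$y_1 \dots y_n$, and its cells determine a fence $F(\omega)$. Its value $[\omega]$ is the composite of the values of its letters.
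Thus $(g,g') \in [\omega]$ exactly when some path from $go_{c_0}$ to $g'o_{c_n}$ follows $\omega$. Call $\omega$
\textit{$k$-admissible} if $[\omega] \ne \emptyset$, if $F(\omega) \in \FF$, and if all terms of $F(\omega)$ except possibly the first
and last are among $J_1, \dots, J_k$. We prove the following statements for $0 \le k \le m$ and $1 \le k \le m$ respectively.
\begin{itemize}
\item[$(\mathrm{a}_k)$] There are a finite set $\CC_k$ of tame chains on the groups $U_I$, and a value-preserving reduction
$\Theta_k$ from routes to chain words for chains in $\CC_k$. Each $k$-admissible route $\omega$ has an output whose chain is
$(\kappa_{F_1}, \dots, \kappa_{F_l})$ for some cutting of $F(\omega)$ into subfences $F_1, \dots, F_l$.
\item[$(\mathrm{b}_k)$] There is a value-preserving reduction $\Lambda_k$ from routes which begin and end in cells of $J_k$ to words
$u\nu$, where $u$ is over the generators of $U_{J_k}$ and $\nu$ belongs to a finite set of congruences on $U_{J_k}$. Each such route
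$\omega$ which is $k$-admissible has an output with $\nu = \kappa_{F(\omega)}$.
\end{itemize}
A $0$-admissible route is a single letter, so $(\mathrm{a}_0)$ follows from \eqref{eq_edge}.

Suppose $(\mathrm{a}_{k-1})$ holds. The reduction $\Lambda_k$ cuts its input into routes $\omega_1, \dots, \omega_r$, each beginning and
ending in cells of $J_k$. To each it applies $\Theta_{k-1}$, followed by the reduction of Proposition~\ref{prop_chain}(iii) for the
resulting chain. This gives words $u_j\nu_jv_j$, with the $\nu_j$ drawn from a finite set. It rejects unless every $\nu_j$ is a
congruence, and otherwise outputs
$$u_1v_1 \dots u_rv_r \, \nu, \qquad \text{where } \nu = \nu_1 \cdots \nu_r.$$
The last step needs only a finite transducer, since there are finitely many possible products. So $\Lambda_k$ is a reduction, and it
preserves values because congruences commute with every $[g]$. If $\omega$ is $k$-admissible, cut it at every visit to a cell of $J_k$.
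The pieces are $(k-1)$-admissible, so we can obtain $\nu_j = \kappa_{F(\omega_j)}$. These are congruences by Lemma~\ref{lem_closed}, and
their product is $\kappa_{F(\omega)}$. This proves $(\mathrm{b}_k)$.

Extend $\Lambda_k$ by letting it send the empty word to the diagonal congruence, which is $\kappa_{(J_k)}$. Take the union of $\Theta_{k-1}$
with the concatenation of $\Theta_{k-1}$, $\Lambda_k$ and $\Theta_{k-1}$. Restrict it to inputs which are routes and outputs which are chain
words for tame chains, and call the result $\Theta_k$. Only finitely many chains arise, so these restrictions are regular, and $\Theta_k$ is
a value-preserving reduction. If a $k$-admissible route $\omega$ is not $(k-1)$-admissible, cut it at its first and last interior visits to
cells of $J_k$. The outer pieces are $(k-1)$-admissible, and the middle piece is empty or is covered by $(\mathrm{b}_k)$. This gives an output
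of the form required in $(\mathrm{a}_k)$, provided that its chain is tame. But its terms are congruences or come from chains in $\CC_{k-1}$, so
they have finitely generated projections. Moreover, each product of consecutive terms is $\kappa_{F'}$ for a subfence $F'$ of $F(\omega)$, and
$F' \in \FF$. So the chain is tame, and $(\mathrm{a}_k)$ holds.

Finally, consider the words $u\nu$ in $(\mathrm{b}_m)$ such that $Q(\nu)$ is virtually free and $u$ represents an element of $N(\nu)$. By (V1)
they form a context-free language. Take its inverse image under $\Lambda_m$, and retain the routes which begin and end in the cell of $1$. Their
labels, together with the empty word, form a context-free language $L'$. Now $(1,1) \in [u]\nu$ exactly when $u$ represents an element of $N(\nu)$.
Since $\Lambda_m$ preserves values, $L' \subseteq L$. Conversely, a non-empty loop at $1$ with fence $F \in \FF$ follows an $m$-admissible route whose
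value contains $(1,1)$. This route has an output $u\kappa_F$, so its label lies in $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
One implication is Proposition~\ref{prop_nec}. For the other, apply Proposition~\ref{prop_suff} to the set of all taut fences, using parts (i) and
(iii) of Lemma~\ref{lem_fence}. The statement for semigroups is the case $M = S^1$.
\end{proof}

\section{Consequences}\label{sec_cons}

We begin by showing that in the regular case the criterion involves only a finite and explicit list of groups.

\begin{corollary}\label{cor_regular}
Let $M$ be a finitely generated regular monoid with finitely many idempotents, and let $m$ be the number of its principal right ideals. Then $M$ has
context-free loop problem if and only if $Q(F)$ is virtually free for every taut fence $F$ of length at most $2m-2$.
\end{corollary}
\begin{proof}
Every principal left or right ideal is generated by an idempotent, so Theorem~\ref{thm_main} applies. Deleting an immediate repetition changes neither
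the group nor the tautness of a fence, so consider a taut fence with no such repetition. Suppose that $I_i \subsetneq I_{i+1}$ and that $I_j = I_i = eM$
for some $j > i$, with $e$ idempotent. Then $(e, \dots, e)$ is an anchored deformation of $(I_i, \dots, I_j)$, so
$\|I_{i+1}\| = \|eI_{i+1}\| \le \|I_i\|$. But stability gives $\|I_i\| < \|I_{i+1}\|$. Hence each of the $m-1$ terms other than $M$ begins at most one ascent,
and by symmetry ends at most one descent.
\end{proof}

Next we give a condition under which the Sch\"utzenberger groups suffice.

\begin{corollary}\label{cor_kernel}
Suppose every restriction morphism of $M$ has finite kernel or finite image. Then $M$ has context-free loop problem if and only if its Sch\"utzenberger
groups are virtually free.
\end{corollary}
\begin{proof}
Fences of length $0$ are taut, which gives one implication. Conversely, let $F$ be any fence. If one of the restriction morphisms along $F$ has finite
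image, then some $P_i$ has finite index in $P(F)$, and $Q(F)$ is finite by Lemma~\ref{lem_fence}(iv). Otherwise they all have finite kernel, so $N(F)$ is
finite and $A(F)/N(F)$ is virtually free.
\end{proof}

If $S$ is completely simple or completely zero-simple, every strict inclusion of principal right ideals in $S^1$ involves $S^1$ or $\{0\}$, and these have
trivial groups. So Corollary~\ref{cor_kernel} contains the criteria of \cite{KambitesLoop} and \cite{KambitesRees}. It also covers finitely generated
$E$-unitary inverse semigroups with finitely many idempotents, whose restriction morphisms are injective.

For the word problem no extra condition is needed. The following extends the context-free cases of results on completely simple semigroups
\cite{Hoffmann12} and on finite unions of groups \cite{Brough20}.

\begin{theorem}\label{thm_word}
A finitely generated monoid or semigroup with finitely many left ideals and finitely many right ideals has context-free word problem if and only if its
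Sch\"utzenberger groups are virtually free.
\end{theorem}
\begin{proof}
It suffices to treat the monoid $M$. Take $F = (I)$ and $V = G_I$ in the proof of Proposition~\ref{prop_nec}, and define $u_0$ and $\phi$ as there. A word $v$
represents $1$ in $G_I$ exactly when $u_0(v\phi)\ol{u_0} \in L \cap X^*\ol{X}^*$. So (V1) gives one implication.

Conversely, let $\FF$ consist of the fences of the form $I_0 \supseteq \dots \supseteq I_j \subseteq \dots \subseteq I_n$. These are taut: working inwards from the
ends, each term $s_i$ of an anchored deformation fixes $I_i$ pointwise. For such a fence $P_0$ and $P_n$ lie in $P_j$, so $P_0P_n = P_j$ by
Lemma~\ref{lem_fence}(iv). Thus $Q(F)$ embeds in $G_{I_j}$ and is virtually free. Every path with label in $X^*\ol{X}^*$ has its fence in $\FF$. So the word
problem is the intersection of $X^*\ol{X}^*$ with the language given by Proposition~\ref{prop_suff}.
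\end{proof}

\section{Examples and Limitations}\label{sec_examples}

In this section we show that neither the criterion nor the hypotheses of Theorem~\ref{thm_main} can be simplified in the obvious ways.

Let $G$ be a free group of finite rank, and let $N_1, \dots, N_r$ be normal subgroups, with $r \ge 2$. We define two monoids on the disjoint union
$$G \ \sqcup \ G/N_1 \ \sqcup \dots \sqcup \ G/N_r \ \sqcup \ \{0\}.$$
In both, $0$ is a zero, and $G$ is the group of units, acting on each $G/N_i$ on both sides through the quotient map. In the Clifford monoid $C$, each $G/N_i$
retains its multiplication and products between different quotients are $0$. In the monoid $D$, every product of two non-units is $0$. Both are generated by $G$
and the trivial cosets $e_i \in G/N_i$. For $T \subseteq \{1, \dots, r\}$ put $G_T = G/\prod_{i \in T} N_i$.

\begin{proposition}\label{prop_examples}
The monoid $D$ has context-free loop problem if and only if every $G_T$ is virtually free. The monoid $C$ has context-free loop problem if and only if $G_T$ is
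virtually free whenever $|T| \le 2$.
\end{proposition}
\begin{proof}
In either monoid $M$, the principal right ideals are $M$, $\{0\}$ and $J_i = e_iM$. Their groups are $G$, the trivial group and $G/N_i$, and the restriction
morphisms are the quotient maps. A fence containing $\{0\}$ has trivial group. For any other fence $F$, the relation $\rho_F$ pulls back to $G$ as the product of
the congruences defined by those $N_i$ for which $J_i$ occurs in $F$. So $Q(F) = G_T$, where $T$ is the set of these indices. Every $T$ arises in this way.

In $D$, a unit maps each non-zero principal right ideal onto itself, and a non-unit maps none of them onto itself. So an anchored deformation of a fence avoiding
$\{0\}$ consists of units, and all such fences are taut.

In $C$, the fence $(J_i,M,J_j)$ is taut for $i \ne j$, because only units can fix both $e_i$ and $e_j$. Suppose that a fence avoiding $\{0\}$ involves three
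different $J_i$. Let $J_a$ and $J_c$ be its first and last terms other than $M$, and pass to the subfence between them. This contains a term $J_b$ with
$b \ne a,c$. Use $e_a$ up to and including that term, and $e_c$ afterwards. Both annihilate $J_b$, so this is an anchored deformation which lowers the weight. Thus
the fence is not taut. Both claims now follow from Theorem~\ref{thm_main}.
\end{proof}

The next theorem uses a familiar device, related to Mihailova's fibre product construction (see \cite[Chapter~IV]{Lyndon77}).

\begin{theorem}\label{thm_undec}
From a finite presentation of a group $\Gamma$ one can construct a finitely generated Clifford monoid $C$, with four idempotents and free maximal subgroups, such that
\begin{itemize}
\item[(i)] $C$ has context-free word problem;
\item[(ii)] $C$ has context-free loop problem if and only if $\Gamma$ is virtually free;
\item[(iii)] the word problem of $\Gamma$ is many-one reducible to the loop problem of $C$.
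\end{itemize}
In particular, such a monoid can have undecidable loop problem, and no algorithm decides which such monoids have context-free loop problem.
\end{theorem}
\begin{proof}
Let $\Gamma = \langle a_1, \dots, a_k \mid w_1, \dots, w_l \rangle$, and let $G$ be free on $a_1, \dots, a_k, b_1, \dots, b_l$. Let $N_1$ be the normal closure of the
$b_j$, and $N_2$ that of the $b_jw_j^{-1}$. Then $G/N_1$ and $G/N_2$ are free, and $G/N_1N_2 \cong \Gamma$. Parts (i) and (ii) follow from Theorem~\ref{thm_word} and
Proposition~\ref{prop_examples}.

Let $u$ be a word over monoid generators of $G$. The word $ue_1\ol{e_1}e_2\ol{e_2}$ lies in the loop problem exactly when some $s \in C$ satisfies $se_1 = ue_1$ and
$se_2 = e_2$. Such an $s$ must be a unit, so this happens exactly when $uN_1$ meets $N_2$, that is, when $u$ is trivial in $\Gamma$. This proves (iii).

For the last sentence, recall that some finitely presented group has undecidable word problem, and that by the Adian--Rabin theorem no Markov property of finitely
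presented groups is decidable \cite[Chapter~IV]{Lyndon77}. Virtual freeness is a Markov property, since it holds for the trivial group and fails for every group
containing $\mathbb{Z}^2$.
\end{proof}

Proposition~\ref{prop_examples} also shows that tautness cannot be ignored, and that fences of every length are needed. Let $r \ge 3$ and let $G$ be free on
$a, b, c_1, \dots, c_{r-1}$. Let $N_1, \dots, N_r$ be the normal closures of the respective words
$$aba^{-1}b^{-1}c_1^{-1}, \quad c_1c_2^{-1}, \quad \dots, \quad c_{r-2}c_{r-1}^{-1}, \quad c_{r-1}.$$
Any $r-1$ of these, together with $a$ and $b$, form a basis of $G$. So $G_T$ is free for every proper subset $T$, whereas $G_{\{1, \dots, r\}} \cong \mathbb{Z}^2$. Thus $C$ has
context-free loop problem although it has a fence with group $\mathbb{Z}^2$. The monoid $D$ has the same right ideals, groups and restriction morphisms as $C$, but its loop
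problem is not context-free. Every fence which detects this has length at least $2r-2$.

We turn to the hypotheses.

\begin{proposition}\label{prop_onesided}
There is a finitely generated completely regular monoid with two right ideals, and another with two left ideals, in which every fence has free group but the loop problem
is not context-free.
\end{proposition}
\begin{proof}
Let $G$ be free of rank $2$, with abelianisation $\pi : G \to \mathbb{Z}^2$. Form $M = G \sqcup \{b_v \mid v \in \mathbb{Z}^2\}$, with $sb_v = b_v$ for all $s \in M$ and
$b_vg = b_{v + g\pi}$ for $g \in G$. This is a completely regular monoid, generated by $G$ and $b_0$, and it has two right ideals. Its opposite has two left ideals. In both
monoids, every principal right ideal other than the whole monoid has trivial group, so each $Q(F)$ is $G$ or trivial. For a word $u$ over monoid generators of $G$, the word
$b_0u\ol{b_0}$ lies in the loop problem of $M$ exactly when $u\pi = 0$. The same holds for $ub_0\ol{b_0}$ in the opposite monoid. By (V1), neither loop problem is context-free.
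\end{proof}

With no finiteness assumption, the question ceases to be about groups at all. The decomposition of loops below follows \cite[Proposition~3.1]{KambitesRees}.

\begin{proposition}\label{prop_wild}
For every non-empty language $K$ there is a finitely generated $\mathscr{J}$-trivial monoid whose loop problem is context-free if and only if $K$ is context-free.
\end{proposition}
\begin{proof}
Let $K \subseteq Y^*$, put $X = Y \sqcup \{\#\}$, and take the Rees quotient of $X^*$ by the ideal $\Omega = X^*\#K\#X^*$. This is $\mathscr{J}$-trivial; let $L$ be its loop problem.
Fix $z \in \Omega$. A word $w \in Y^*$ lies in $K$ exactly when $\#w\#\ol{z} \in L$, which gives one implication.

Conversely, suppose $K$ is context-free. The loop problem $L_0$ of $X^*$ is a Dyck language. The labels of paths from $1$ into $\Omega$ in the loop automaton of $X^*$ form the
union $L_1$ of the sets $L_0x_1L_0 \dots x_kL_0$ with $x_1 \dots x_k \in \Omega$, and this is context-free. In the quotient, every letter labels a loop at the zero. Cutting a loop
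at its first and last visits to the zero, if there are any, gives $L = L_0 \cup L_1\hat{X}^*\ol{L_1}$. So $L$ is context-free.
\end{proof}

A complete answer to \cite[Question~6.2]{KambitesLoop} would therefore have to describe all context-free languages. The monoids of Proposition~\ref{prop_onesided} suggest a more
tractable intermediate problem, in which the context-free pairs of groups of \cite{Ceccherini12} should play a part.

\begin{question}
Which finitely generated semigroups with finitely many right ideals, or with finitely many left ideals, have context-free loop problem?
\end{question}

\end{document}
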